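\documentclass[eqsecnum,prb]{revtex4}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemm}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{defn}{section}
\renewcommand{\thedefn}{\arabic{section}.\arabic{defn}}

\newcommand{\afk}{\mathfrak{A}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\rbb}{\mathbb{R}}
\newcommand{\nbb}{\mathbb{N}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\PhiFH}{\Phi_{\mathrm{FH}}}
\newcommand{\lnorm}[2]{\|#1\|^{(#2)}}

\begin{document}

\title{Phase space entropy and the number of pointlike fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field content of a net of local algebras is estimated by the size of its
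phase space. Let $n(t)$ be the metric entropy of the local observables at
precision $1/2$, when the product of energy and radius is held at $t$ and the
radius tends to zero. Then the fields obeying an $H$-bound of order $\ell$
span a space of dimension at most $C\ell^7 n(C\ell)$, with a universal constant
$C$. Neither a short distance expansion nor a scaling limit is assumed.
An appendix shows that the free field attains this bound up to constants, and
that finiteness of $n(t)$ does not imply the microscopic phase space condition.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory is expected to have only finitely many independent
fields of any given dimension. In a conformal theory, these fields correspond
to states of bounded energy on a sphere, and their number grows as
thermodynamics dictates.\cite{Car} Without conformal symmetry, there is no such
correspondence. One may still ask whether the number of states that fit into a
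given phase space volume limits the number of fields.

The question can be made precise for a net $\ocal\mapsto\afk(\ocal)$ of local
algebras.\cite{Haa} Fredenhagen and Hertel\cite{FH} associated with such a net
its field content $\PhiFH$, consisting of pointlike fields $\phi$ with
\begin{equation}\label{hbound}
 \lnorm{\phi}{\ell}:=\|R^\ell\phi R^\ell\|<\infty,\qquad R=(1+H)^{-1},
\end{equation}
for some $\ell>0$. We write $\Phi^{(\ell)}$ for the subspace of $\PhiFH$ on
which \eqref{hbound} holds with a given $\ell$. The size of phase space, in
turn, is described by compactness and nuclearity
conditions.\cite{HS,BW,BP} We use the version that concerns the maps
\begin{equation}\label{thetadef}
 \Theta_{E,r}:\ \afk(r)\to\mathfrak{B}(\hcal),\qquad A\mapsto P(E)AP(E),
\end{equation}
where $P(E)$ projects onto energies at most $E$, and $\afk(r)$ is the algebra
of the double cone of radius $r$ around the origin.

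Haag and Ojima\cite{HO} argued that conditions of this kind should lead to
finite-dimensional spaces of fields. Bostelmann\cite{Bos} turned the idea into
a theorem by means of the \emph{microscopic phase space condition}. It asks,
for each $\gamma\geq0$, for finitely many normal functionals $\sigma_j$ and
forms $\phi_j$, independent of $r$, such that for some $\ell>0$,
\begin{equation}\label{mpsc}
 \sup_{A\in\afk(r),\,\|A\|\leq1}
 \Big\|A-\sum_{j=1}^N\sigma_j(A)\phi_j\Big\|^{(\ell)}=o(r^\gamma)
 \qquad(r\to0).
\end{equation}
Let $N_\gamma$ be the least possible $N$. The main theorem of
Ref.~\onlinecite{Bos} says that $\PhiFH$ is then the union of spaces
$\Phi_\gamma$ of dimension $N_\gamma$, each of them a Lorentz covariant
multiplet of Wightman fields. The later work on operator
products\cite{BosOPE} and on renormalization\cite{BDM1} starts from this
condition or from a sharpened form of it. In all these results, the existence
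of a finite expansion is part of the hypothesis, and no bound on its length is
obtained. Compactness conditions that are merely uniform in the scale have been
used to study scaling limits,\cite{Buc,BDM2} but to our knowledge not to count
fields.

We show that such a uniform condition suffices, and that it determines how fast
the field content can grow. Let $n(t)$ be the upper limit, as $r\to0$, of the
metric entropy of $\Theta_{t/r,r}$ at precision $1/2$. Roughly, this is the
number of independent states that can be told apart in a region of size $r$ at
energy $t/r$. Our results are the following.

\begin{enumerate}
\renewcommand{\theenumi}{(\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item There is a universal constant $C$ such that for every net, in every
space-time dimension,
\begin{equation}\label{mainintro}
 \dim\Phi^{(\ell)}\leq C\ell^7\,n(C\ell)\qquad(\ell\in\nbb).
\end{equation}
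In particular, a nuclearity bound of Stefan--Boltzmann type in $s$ spatial
dimensions implies the bound $\log\dim\Phi^{(\ell)}=O(\ell^{s/(s+1)})$ of
Cardy type. The free field shows that both estimates are optimal up to
constants.

\item The exhaustion of $\PhiFH$ by finite multiplets of Wightman fields holds
under an entropy condition which is strictly weaker than the microscopic phase
space condition, and which also follows from $n(t)<\infty$ for all $t$.

\item If all $n(t)$ are finite, then \eqref{mpsc} holds with $N$ independent of
$r$, but with $\sigma_j$ and $\phi_j$ depending on $r$. This dependence cannot
be removed. There is a net generated by Wightman fields with polynomial
$H$-bounds which is nuclear uniformly at all scales, and which violates the
microscopic phase space condition.
\end{enumerate}

Section~\ref{entropysec} defines the entropies and the new condition.
Section~\ref{comparesec} contains the central estimates, which compare
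entropies at different precisions and scales. They are applied to fields in
Sec.~\ref{countsec}, and Sec.~\ref{outlooksec} comments on what is not covered.
The two models are treated in the Appendix.

\section{An entropy condition}\label{entropysec}

Our setting is that of Ref.~\onlinecite{Bos}. We consider an isotonous, local
net of von Neumann algebras over $\rbb^{s+1}$, $s\geq1$, on a Hilbert space
$\hcal$. It is covariant under a strongly continuous representation $U$ of the
connected Poincar\'e group, which fulfills the spectrum condition and has a
unique vacuum $\Omega$, cyclic for the net. The algebra $\afk(r)$ belongs to
$\ocal_r=\{|x^0|+|\xv|<r\}$, and its unit ball is denoted by $\afk(r)_1$. Thus
$e^{i\tau H}\afk(r)e^{-i\tau H}\subset\afk(r+|\tau|)$.

By a \emph{form} we mean a sesquilinear form on
$\mathcal{C}^\infty(\hcal)=\bigcap_\ell R^\ell\hcal$ which satisfies
\eqref{hbound} for some $\ell$. It belongs to $\PhiFH$ if, for some $\ell$, the
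operator $R^\ell\phi R^\ell$ lies in the weak closure of $R^\ell\afk(r)R^\ell$
for every $r>0$. We shall use the following theorem of Ref.~\onlinecite{FH}.
For $\phi\in\PhiFH$, the integrals
$\phi(f)=\int f(x)U(x)\phi U(x)^*d^{s+1}x$ define operator valued tempered
distributions on the invariant domain $\mathcal{C}^\infty(\hcal)$. These are
local and relatively local, and $\phi(f)$ has a closure affiliated with
$\afk(\ocal)$ if $f$ is supported in $\ocal$.

For an operator or a form $X$, put $|X|_E:=\|P(E)XP(E)\|$. The diameter of a
set with respect to this seminorm will be called its \emph{$E$-diameter}.
Following Kolmogorov and Tikhomirov,\cite{KT} we define
\begin{equation}
 h(E,r,\epsilon):=\log\min\big\{N \,\big|\, \afk(r)_1
 \text{ splits into $N$ sets of $E$-diameter}\leq\epsilon\big\}\in[0,\infty].
\end{equation}
This quantity increases with $E$ and $r$ and decreases with $\epsilon$. It is
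finite for all $\epsilon>0$ exactly if $\Theta_{E,r}$ is compact. Similar
measures of phase space appear in Refs.~\onlinecite{Buc} and \onlinecite{FOP}.
The relation to the more familiar nuclear norms is standard. For $0<p<1$, let
$\|\Theta\|_p$ be the infimum of
$(\sum_j\|\sigma_j\|^p\|B_j\|^p)^{1/p}$ over all expansions
$\Theta=\sum_j\sigma_j(\,\cdot\,)B_j$.

\begin{lemm}\label{ranklemma}
(a) Let $0<\epsilon\leq1$. If $\Theta_{E,r}\afk(r)_1$ lies within distance
$\epsilon/4$ of a subspace of dimension $d$, then
$h(E,r,\epsilon)\leq2d\log(11/\epsilon)$.

(b) For $0<p<1$, one has
$h(E,r,\tfrac12)\leq c_p\|\Theta_{E,r}\|_p^{p/(1-p)}$, where $c_p$ depends on
$p$ only.
\end{lemm}

\begin{proof}
(a) The approximating points lie in a ball of radius $5/4$ in a space of real
dimension $2d$. By comparison of volumes, it is covered by at most
$(1+10/\epsilon)^{2d}$ balls of radius $\epsilon/4$.

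(b) Take an expansion whose terms have decreasing norms $\lambda_j$, with
$\sum\lambda_j^p\leq M^p$ and $M=2\|\Theta_{E,r}\|_p\geq2$. Then
$\sum_{j>d}\lambda_j\leq\lambda_d^{1-p}M^p\leq Md^{1-1/p}$. Apply (a) with
$d=\lceil(8M)^{p/(1-p)}\rceil$.
\end{proof}

We pass to short distances in two ways. In the first, the precision and the
product $Er$ are fixed. In the second, the energy is fixed and the precision is
a power of $r$:
\begin{equation}
 n(t):=\limsup_{r\to0}h\big(t/r,r,\tfrac12\big),\qquad
 \nu_\gamma:=\sup_{E>0}\,\liminf_{r\to0}\frac{h(E,r,r^\gamma)}{\log(1/r)} .
\end{equation}
The function $n$ is increasing, and $n(t)\geq\log2$ because
$\pm1\in\afk(r)_1$.

\begin{defn}
A net satisfies the \emph{entropy condition} if $\nu_\gamma<\infty$ for all
$\gamma\geq1$.
\end{defn}

Suppose that \eqref{mpsc} holds. For fixed $E$ and small $r$, the set
$\Theta_{E,r}\afk(r)_1$ then lies within $r^\gamma/4$ of the span of the
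operators $P(E)\phi_jP(E)$. So Lemma~\ref{ranklemma} gives
\begin{equation}\label{nuN}
 \nu_\gamma\leq2\gamma N_\gamma\qquad(\gamma\geq1),
\end{equation}
and the microscopic phase space condition implies the entropy condition. Our
main task is to bound $\nu_\gamma$ in terms of $n(t)$.

\section{Comparing precisions and scales}\label{comparesec}

The inequalities of this section hold for every net. They rest on one
observation. Suppose that we have split $\afk(r)_1$ into pieces which are small
at some energy. Differences of elements of one piece, magnified to unit size at
that energy, can have a very large norm. But at slightly lower energy they can
be imitated by local operators of moderate norm. The entropy of the unit ball
can therefore be used again, to split each piece further.

The imitation is achieved by smearing in time and then cutting off the polar
decomposition. For a single field, a similar construction is used in Lemma~3.5
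of Ref.~\onlinecite{Bos}. We need the following form of the cutoff.

\begin{lemm}\label{cutlemma}
Let $Y$ be a closed, densely defined operator affiliated with $\afk(r)$, and
let $M>0$. Then $Y_M:=Y\,1_{[0,M]}(|Y|)$ lies in $\afk(r)$, has norm at most
$M$, and satisfies
\begin{equation*}
 |\langle\xi'|(Y-Y_M)\xi\rangle|\leq M^{-1}\|Y^*\xi'\|\,\|Y\xi\|
 \qquad(\xi\in D(Y),\ \xi'\in D(Y^*)).
\end{equation*}
\end{lemm}

\begin{proof}
The polar decomposition gives the first two assertions, and it shows that
$(Y-Y_M)\xi=QY\xi$ with $Q=1_{(M,\infty)}(|Y^*|)$. Finally,
$\|Q\xi'\|\leq M^{-1}\|Y^*\xi'\|$.
\end{proof}

In the next lemma, it is important that the growth exponent $k$ enters only
through the radius, and only linearly.

\begin{lemm}\label{splitlemma}
Let $E,r,\delta,\eta>0$ and $k,m\in\nbb$, where $m\geq80E/\delta$. The set of
all $X\in\afk(r)$ with
\begin{equation}\label{growth}
 |X|_{E+u}\leq(u/\delta)^k\qquad\text{for all }u\geq\delta
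\end{equation}
splits into at most
\begin{equation*}
 \exp\Big[m^2\,h\Big(E,\ r+\frac{50k}{\delta},\
 \Big(\frac{\eta}{66m}\Big)^2\Big)\Big]
\end{equation*}
subsets of $E$-diameter at most $\eta$.
\end{lemm}

\begin{proof}
We first construct a probability density $g$ on $\rbb$ with
\begin{equation}\label{filter}
 \operatorname{supp}g\subset\Big[-\frac{50k}\delta,\frac{50k}\delta\Big],
 \qquad\int|\tau|g(\tau)\,d\tau\leq\frac{20}\delta,\qquad
 \|g^{(k+1)}\|_1\leq3\Big(\frac\delta2\Big)^{k+1}.
\end{equation}
The function $v(\tau)=(\sin\tau/\tau)^4$ satisfies $\int_{-1}^1v\geq1$,
$\int v\leq3$ and $\int|\tau|v\leq2$. Bernstein's inequality gives
$\|v^{(j)}\|_1\leq3\cdot4^j$. Let $\chi$ be the convolution of $1_{[-k-2,k+2]}$
with $k+1$ copies of $\frac12 1_{[-1,1]}$, a cutoff function of Ehrenpreis
type. It equals $1$ on $[-1,1]$, vanishes outside $[-5k,5k]$, and satisfies
$|\chi^{(j)}|\leq1$ for $j\leq k+1$. Hence $v\chi/\int v\chi$ has first
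absolute moment at most $2$, and its derivative of order $k+1$ has $L^1$ norm
at most $3\cdot5^{k+1}$. Dilating it by the factor $10/\delta$, we obtain $g$.

Now divide $[0,E]$ into $m$ disjoint intervals of length $E/m$, with right end
points $E_a$ and spectral projections $\Pi_a$. For $X$ as in \eqref{growth} and
$1\leq a,b\leq m$, set
\begin{equation}
 Y^{ab}:=\int g(\tau)\,e^{i\tau(H-E_a)}Xe^{-i\tau(H-E_b)}\,d\tau
 \ \in\afk(r'),\qquad r':=r+50k/\delta .
\end{equation}
By \eqref{filter}, we have
\begin{equation}\label{blockinv}
 \|\Pi_a(Y^{ab}-X)\Pi_b\|\leq\frac{2E}m\,\frac{20}\delta\,\|\Pi_aX\Pi_b\|,
 \quad\text{hence}\quad
 \|\Pi_aX\Pi_b\|\leq2\|\Pi_aY^{ab}\Pi_b\| .
\end{equation}
This holds for every bounded $X$, and so for differences as well.

Next we show that
\begin{equation}\label{onesided}
 \|Y^{ab}\Pi_b\|\leq4,\qquad\|(Y^{ab})^*\Pi_a\|\leq4 .
\end{equation}
Condition \eqref{growth} gives $\|P(E+\delta)Y^{ab}\Pi_b\|\leq1$. For $j\geq0$,
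let $Q_j$ be the spectral projection of $H$ for
$(E+2^j\delta,E+2^{j+1}\delta]$. On $Q_j\mathfrak{B}(\hcal)\Pi_b$, the bounded
map $DZ=(H-E_a)Z-Z(H-E_b)$ generates the isometries $e^{i\tau D}$, and it has
the inverse
\begin{equation}
 D^{-1}Z=\int_0^\infty e^{-\lambda(H-E_a)}Ze^{\lambda(H-E_b)}\,d\lambda,
 \qquad\|D^{-1}\|\leq(2^j\delta)^{-1}.
\end{equation}
Integrating by parts $k+1$ times, we find
\begin{equation}
 \|Q_jY^{ab}\Pi_b\|\leq(2^j\delta)^{-k-1}\cdot3(\delta/2)^{k+1}\cdot2^{(j+1)k}
 =3\cdot2^{-j-1}.
\end{equation}
Summation over $j$ proves the first bound in \eqref{onesided}. The second
follows by replacing $X$ with $X^*$ and exchanging $a$ and $b$.

Put $\epsilon=(\eta/66m)^2$ and $M=\epsilon^{-1/2}$. By Lemma~\ref{cutlemma}
and \eqref{onesided}, the operators $A^{ab}=M^{-1}(Y^{ab})_M\in\afk(r')_1$
satisfy $\|\Pi_a(Y^{ab}-MA^{ab})\Pi_b\|\leq16/M$. Split $\afk(r')_1$ into
$\exp h(E,r',\epsilon)$ sets of $E$-diameter at most $\epsilon$, and label $X$
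by the $m^2$ sets that contain the $A^{ab}$. If $X$ and $X'$ have the same
label, then \eqref{blockinv} yields
\begin{equation}
 \|\Pi_a(X-X')\Pi_b\|\leq2(M\epsilon+32/M)=\eta/m
\end{equation}
for all $a,b$. An $m\times m$ block matrix with such entries has norm at most
$\eta$.
\end{proof}

Our first application shows that precision can be traded for energy: An
accuracy of $e^{-L}$ costs only a polynomial factor in the entropy, provided
that $Er$ is at least $L$.

\begin{prop}\label{precisionprop}
There is a universal constant $C_0$ such that
\begin{equation*}
 h(E,r,e^{-L})\leq C_0L^7\,h\big(C_0E,3r,\tfrac12\big)
 \qquad\text{whenever }1\leq L\leq Er .
\end{equation*}
\end{prop}

\noindent
The proof has three steps. We put $w_0:=2^{12}$.

\medskip
(a) Let $w\geq w_0$ be an integer with $w^4\leq L$ and $w^4L\leq Er$. We claim
that
\begin{equation}\label{onestep}
 h(E,r,2e^{-L})\leq w^7\,h\big((1+w^{-1})E,\ (1+w^{-1})r,\ 2e^{-L/w}\big).
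\end{equation}
Set $q=3w$, $\delta=E/q^2$, $k=\lceil L\rceil$, $\eta=e^{-L/q}$, $m=160q^2$,
and $E_i=E+3(q-i)\delta$ for $0\leq i\leq q$. Then $E_0=(1+w^{-1})E$ and
$E_q=E$. The ball $\afk(r)_1$ has $E_0$-diameter $2$. Consider a subset of
$E_i$-diameter at most $2\eta^i$, where $i<q$, and fix an element $A'$ of it.
For $A$ in the subset, the operator $X=(A-A')/(2\eta^i)$ satisfies
\begin{equation}
 |X|_{E_{i+1}+3\delta}\leq1,\qquad\|X\|\leq e^L\leq3^k .
\end{equation}
So it fulfills \eqref{growth} at the energy $E_{i+1}$, and
Lemma~\ref{splitlemma} splits the subset into pieces of $E_{i+1}$-diameter at
most $2\eta^{i+1}$. After $q$ such steps, the pieces have $E$-diameter at most
$2e^{-L}$. The claim follows from
\begin{equation}
 qm^2=3\cdot1440^2w^5\leq w^7,\qquad
 \frac{50k}\delta\leq\frac{900Lw^2}{E}\leq\frac rw,\qquad
 \Big(\frac\eta{66m}\Big)^2\geq\frac{2e^{-2L/(3w)}}{w^{8}}\geq2e^{-L/w}.
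\end{equation}

\medskip
(b) Let $L\geq1$ and $t:=Er\geq w_0^4L$. Starting from $L_0=L$, and as long as
$L_j\geq w_0^4$, put
\begin{equation}
 w_j=\big\lfloor\min\{L_j,\,t/L_j\}^{1/4}\big\rfloor\geq w_0,\qquad
 L_{j+1}=L_j/w_j .
\end{equation}
The recursion ends at a value in $[1,w_0^4)$, so that $\prod_jw_j\leq L$. The
numbers $L_j^{1/4}$ decrease by a factor of at least $8$ in each step. Summing
two geometric series, we get
\begin{equation}
 \sum_j\frac1{w_j}\leq2\sum_j\big(L_j^{-1/4}+(L_j/t)^{1/4}\big)
 \leq\frac5{w_0}<\log2 .
\end{equation}
We may apply \eqref{onestep} with the $w_j$ in turn, since the product of
energy and radius only grows in this process. The result is
\begin{equation}\label{stepb}
 h(E,r,2e^{-L})\leq L^7\,h(2E,2r,\epsilon_0),\qquad
 \epsilon_0:=2\exp(-w_0^4).
\end{equation}

\medskip
(c) It remains to replace $\epsilon_0$ by $1/2$. Fix $q\in\nbb$ with
$2(3/4)^q\leq\epsilon_0$, and put $K=(4/3)^q$. Let $g$ be a probability density
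supported in $[-\frac1{32},\frac1{32}]$. By convolution with a Fej\'er kernel,
we obtain a probability density $\tilde g$ with
$\|g-\tilde g\|_1\leq K^{-32}/32$ whose Fourier transform is supported in some
interval $[-b,b]$. Set $\Gamma=1+32b$. All these numbers are universal.

Suppose that $X\in\afk(r)$, $\|X\|\leq K$ and $|X|_{\Gamma E}\leq1$. Let
$Y=\int g(\tau)e^{i\tau H/E}Xe^{-i\tau H/E}d\tau$, and define $\tilde Y$ in the
same way with $\tilde g$. Then $Y\in\afk(r+1/E)$ and $|X-Y|_E\leq1/16$. Both
$\tilde Y$ and $\tilde Y^*$ raise the energy by at most $bE$, and
$|\tilde Y|_{\Gamma E}\leq1$. Therefore
$\|(\tilde Y^*\tilde Y)^{16}P(E)\|\leq1$. By the choice of $\tilde g$, this
implies $\||Y|^{32}P(E)\|\leq2$. With the polar decomposition $Y=V|Y|$, put
$A=V\min\{|Y|,1\}$. Since $\max\{x-1,0\}\leq x^{32}/32$, we have
$\|(Y-A)P(E)\|\leq1/16$. Thus
\begin{equation}
 A\in\afk(r+1/E)_1,\qquad|X-A|_E\leq1/8 .
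\end{equation}
Consequently, the set of all such $X$ splits into at most
$\exp h(E,r+1/E,\frac12)$ pieces of $E$-diameter at most $3/4$.

We use this at the energies $\Gamma^{q-1}E,\ldots,\Gamma E,E$, for magnified
differences as in (a). After $i$ steps, $\afk(r)_1$ has been split into pieces
of $\Gamma^{q-i}E$-diameter at most $2(3/4)^i$, and the magnified differences
never exceed $K$ in norm. So
\begin{equation}\label{stepc}
 h(E,r,\epsilon_0)\leq q\,h\big(\Gamma^qE,r+1/E,\tfrac12\big).
\end{equation}
Finally, let $1\leq L\leq Er$. Then
$h(E,r,e^{-L})\leq h(2w_0^4E,r,2e^{-2L})$. Applying \eqref{stepb} and then
\eqref{stepc} to the right-hand side, we obtain the proposition. \qed

\medskip
In particular, if $h(E,r,\frac12)$ is finite for all $E$ and $r$, then all maps
$\Theta_{E,r}$ are compact. Our second application of Lemma~\ref{splitlemma}
descends from the energy $1/r$ to a much lower energy in dyadic steps. In each
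step, the product of energy and radius is the same, and so is the precision.

\begin{prop}\label{scaleprop}
Let $k\in\nbb$, $\rho\geq1$ and $\rho Er\leq1$. Put $E_j=2^jE$, and let $J$ be
the largest integer with $\rho E_Jr\leq1$. Then
\begin{equation*}
 h\big(E,r,2(2\rho Er)^k\big)\leq
 6400\sum_{j=1}^Jh\Big(E_j,\ \frac{51k}{\rho E_j},\ e^{-20k}\rho^{-2k}\Big).
\end{equation*}
\end{prop}

\begin{proof}
Say that a subset of $\afk(r)_1$ has level $j$ if its $F$-diameter is at most
$2(F/E_J)^k$ for every $F\geq E_j$. The whole ball has level $J$. A set of
level $0$ has $E$-diameter at most $2^{1-Jk}\leq2(2\rho Er)^k$.

Consider a set of level $j\geq1$ with a fixed element $A'$. Put
$\delta=\rho E_j$ and $\lambda=2(2\rho E_j/E_J)^k$. For $u\geq\delta$, we have
$E_j+u\leq2\rho E_ju/\delta$. Hence $X=(A-A')/\lambda$ fulfills \eqref{growth}
at the energy $E_j$ for every $A$ in the set. Apply Lemma~\ref{splitlemma} with
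$m=80$ and $\eta=(4\rho)^{-k}$. The resulting subsets have $E_j$-diameter at
most $\lambda\eta=2(E_{j-1}/E_J)^k$, so they have level $j-1$. Since
$r\leq1/\delta$ and $(\eta/5280)^2\geq e^{-20k}\rho^{-2k}$, the logarithm of
their number is at most the $j$th term of the asserted bound.
\end{proof}

We now set $\rho=1$, and estimate each term of the sum by
Proposition~\ref{precisionprop} with $L=20k$. The $j$th term is at most
$C_0(20k)^7h(t_k/r_j,r_j,\frac12)$, where $t_k=153C_0k$ and $r_j=153k/E_j$.
Suppose that $n(t_k)<\infty$. If $E$ exceeds some $E_*$, which depends on $k$
and on the net, then all these entropies are at most $2n(t_k)$. Since
$J\leq\log_2(1/Er)$, there is a universal constant $C_1$ with
\begin{equation}\label{master}
 h\big(E,r,2(2Er)^k\big)\leq C_1k^7\,n(t_k)\,\log\frac1{Er}
 \qquad(E\geq E_*,\ r\leq1/E).
\end{equation}
Given $\gamma\geq1$, choose $k=\lceil\gamma\rceil+1$. For fixed $E$ and small
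$r$, we have $2(2Er)^k\leq r^\gamma$. By monotonicity, only large $E$ matter in
the definition of $\nu_\gamma$. This proves the following.

\begin{thm}\label{nuthm}
There is a universal constant $C_2$ such that, for every net and every
$\gamma\geq1$,
\begin{equation*}
 \nu_\gamma\leq C_2\gamma^7\,n(C_2\gamma).
\end{equation*}
\end{thm}

\section{Counting the fields}\label{countsec}

Since no expansion \eqref{mpsc} is at hand, we grade the fields by the norms of
their local approximants. For $\gamma\geq0$, let $\hat\Phi_\gamma$ consist of
the forms $\phi$ for which there are $\ell>0$ and operators $A_r\in\afk(r)$,
$r>0$, with
\begin{equation}\label{hatdef}
 \|A_r\|=O(r^{-\gamma}),\qquad\lnorm{\phi-A_r}{\ell}\to0\qquad(r\to0).
\end{equation}
These spaces increase with $\gamma$, and they lie in $\PhiFH$ by isotony. Under
the microscopic phase space condition, inserting $A_r$ into \eqref{mpsc} shows
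that $\hat\Phi_\gamma\subset\Phi_\gamma$. The following variant of Lemma~3.5 of
Ref.~\onlinecite{Bos} shows that no field is lost.

\begin{lemm}\label{approxlemma}
For $\ell\in\nbb$, one has $\Phi^{(\ell)}\subset\hat\Phi_{2\ell+1}$.
\end{lemm}

\begin{proof}
Let $\phi\in\Phi^{(\ell)}$. Take a real test function $f$ with support in
$\ocal_1$ and integral $1$, and put $f_r(x)=r^{-s-1}f(x/r)$. The spectrum
condition gives $\|(U(x)-1)R\|\leq r$ for $x\in\ocal_r$, and hence
$\lnorm{\phi-\phi(f_r)}{\ell+1}=O(r)$. From $[H,\phi(f)]=\phi(i\partial_0f)$,
we obtain
\begin{equation}
 \phi(f_r)R^{2\ell}=\sum_{j=0}^\ell\binom\ell j
 R^\ell\,\phi\big((i\partial_0)^jf_r\big)\,R^{\ell+j}
\end{equation}
on $\mathcal{C}^\infty(\hcal)$. So $\|\phi(f_r)R^{2\ell}\|=O(r^{-\ell})$, and
the same holds for the adjoint form $\phi^*$. Apply Lemma~\ref{cutlemma} to the
closure $Y$ of $\phi(f_r)$, with $M=r^{-2\ell-1}$. The operators $A_r=Y_M$
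satisfy $\lnorm{\phi(f_r)-A_r}{2\ell}=O(r)$, and thus \eqref{hatdef}.
\end{proof}

\begin{lemm}\label{dimlemma}
For $\gamma\geq0$, one has $\dim\hat\Phi_\gamma\leq\nu_{\gamma+1}$.
\end{lemm}

\begin{proof}
Let $\phi_1,\ldots,\phi_d\in\hat\Phi_\gamma$ be linearly independent, with
approximants $A_{i,r}$ of norm at most $cr^{-\gamma}$ for small $r$. On their
span, the kernels of the seminorms $|\cdot|_E$ decrease with $E$ and have
trivial intersection. So $|\cdot|_E$ is a norm there for some $E$. Since
$|A_{i,r}-\phi_i|_E\to0$, there is an $a>0$ such that
$|\sum_iz_iA_{i,r}|_E\geq a\max_i|z_i|$ for all $z\in\mathbb{C}^d$ and all
small $r$. Consider the operators
\begin{equation}
 \frac{r^\gamma}{cd}\sum_{i=1}^dz_iA_{i,r}\in\afk(r)_1,\qquad
 z_i\in[0,1]\cap\frac{2cdr}{a}\,\mathbb{Z}.
\end{equation}
Their mutual distances with respect to $|\cdot|_E$ are at least
$2r^{\gamma+1}$. Hence $h(E,r,r^{\gamma+1})\geq d\log(a/2cdr)$ for all small
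$r$, which means that $\nu_{\gamma+1}\geq d$.
\end{proof}

Symmetry properties can be read off from \eqref{hatdef}. The space
$\hat\Phi_\gamma$ is stable under $\phi\mapsto\phi^*$. It is also stable under
every unitarily implemented transformation $\alpha$ such that
$\alpha\afk(r)\subset\afk(cr)$ for small $r$, and such that each $\ell$ admits
an $\ell'$ with $\lnorm{\alpha X}{\ell'}\leq c_\ell\lnorm X\ell$. Indeed,
$\alpha A_{r/c}$ then approximates $\alpha\phi$. By the spectrum condition,
this covers the Lorentz transformations. If $\hat\Phi_\gamma$ is
finite-dimensional, it thus carries a finite-dimensional representation of the
Lorentz group, which is continuous since matrix elements between vectors of
bounded energy are. Together with the theorem of Ref.~\onlinecite{FH} quoted in
Sec.~\ref{entropysec}, this gives the Wightman axioms on the subspace that the
fields generate from $\Omega$. We arrive at our main result.

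\begin{thm}\label{mainthm}
There is a universal constant $C$ such that, for every net and all
$\gamma\geq1$, $\ell\in\nbb$,
\begin{equation*}
 \PhiFH=\bigcup_{\gamma'\geq0}\hat\Phi_{\gamma'},\qquad
 \dim\hat\Phi_\gamma\leq\nu_{\gamma+1}\leq C\gamma^7n(C\gamma),\qquad
 \dim\Phi^{(\ell)}\leq C\ell^7n(C\ell).
\end{equation*}
If the entropy condition holds, every $\hat\Phi_\gamma$ is finite-dimensional,
and a basis of it is a multiplet of Wightman fields on the subspace generated
from $\Omega$. The entropy condition follows from each of these assumptions:
\begin{enumerate}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item The microscopic phase space condition holds.
\item One has $n(t)<\infty$ for all $t>0$.
\item For one $t>0$ and all $\epsilon>0$, one has
$\limsup_{r\to0}h(t/r,r,\epsilon)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The displayed relations follow from Lemmas~\ref{approxlemma} and
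\ref{dimlemma} and Theorem~\ref{nuthm}. Case (i) is Eq.~\eqref{nuN}, and case
(ii) is Theorem~\ref{nuthm}. In case (iii), use Proposition~\ref{scaleprop}
with $k=\lceil\gamma\rceil+1$ and $\rho=\max\{1,51k/t\}$. For large $E$, the
terms of the sum are bounded independently of $j$, and their number is
$O(\log(1/r))$.
\end{proof}

Uniformity in the scale cannot simply be dropped from (ii) or (iii). Consider
a sequence of independent free fields in $s\geq3$, with masses tending to
infinity. Only finitely many of them contribute below a given energy, so each
$\Theta_{E,r}$ is compact.\cite{BP} But all of these fields lie in one space
$\Phi^{(\ell)}$.

Nuclearity conditions are often stated for the maps
$\Pi_{\beta,r}:A\mapsto e^{-\beta H}Ae^{-\beta H}$ on $\afk(r)$, whose nuclear
norms play the part of a partition function. The Stefan--Boltzmann law then
corresponds to the case $a=s$ of the following.

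\begin{cor}\label{cardycor}
Suppose that for some $0<p<1$ and $a,c,r_0>0$,
\begin{equation}\label{sb}
 \|\Pi_{\beta,r}\|_p\leq\exp\big(c\,(r/\beta)^a\big)\qquad
 (0<\beta\leq r\leq r_0).
\end{equation}
Then $\log\dim\Phi^{(\ell)}\leq c'\ell^{a/(a+1)}$ for all $\ell\in\nbb$, where
$c'$ depends only on $p$, $a$ and $c$.
\end{cor}

\begin{proof}
We have $\|\Theta_{E,r}\|_p\leq e^{2\beta E}\|\Pi_{\beta,r}\|_p$. For
$t=Er\geq1$, choose $\beta=rt^{-1/(a+1)}$. Lemma~\ref{ranklemma}(b) gives
$\log n(t)=O(t^{a/(a+1)})$, and Theorem~\ref{mainthm} applies.
\end{proof}

Finally, we determine how much of the expansion \eqref{mpsc} survives.

\begin{prop}\label{movingprop}
Suppose that all $n(t)$ are finite, and let $\gamma\geq1$. Then \eqref{mpsc}
holds with $\ell=2\gamma+2$ and a fixed $N\leq C\gamma^7n(C\gamma)$, $C$ being
universal, if $\sigma_j$ and $\phi_j$ are allowed to depend on $r$.
\end{prop}

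\begin{proof}
Use \eqref{master} with $E=r^{-1/2}$ and $k=\lceil2\gamma\rceil+5$. For small
$r$, it gives $h(E,r,r^{\gamma+2})\leq N\log(1/r)$, with an integer $N$ of the
stated size. Assume that there are $A_1,\ldots,A_{N+1}\in\afk(r)_1$, each at
$|\cdot|_E$-distance greater than $r^{\gamma+1}$ from the span of its
predecessors. The sums $\sum z_iA_i$ with
$z_i\in r\mathbb{Z}\cap[0,\frac1{N+1}]$ then lie in $\afk(r)_1$ and are more
than $r^{\gamma+2}$ apart. Their number is at least $((N+1)r)^{-N-1}$, which is
impossible for small $r$.

Thus $\Theta_{E,r}\afk(r)_1$ lies within $r^{\gamma+1}$ of a subspace
$V\subset\mathfrak{B}(\hcal)$ with $\dim V\leq N$. Choose an Auerbach basis of
$V$, and extend its dual functionals to normal functionals of norm at most $2$.
This yields a normal projection $\pi$ onto $V$ with $\|\pi\|\leq2N$. For
$A\in\afk(r)_1$, we conclude that
\begin{equation*}
 \lnorm{A-\pi\Theta_{E,r}A}{\ell}\leq2E^{-\ell}+(1+2N)r^{\gamma+1}
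 =(3+2N)r^{\gamma+1}.\qedhere
\end{equation*}
\end{proof}

\section{Conclusions and Outlook}\label{outlooksec}

One half of the correspondence between states and fields holds without any
scale symmetry: The fields with an $H$-bound of order $\ell$ are not more
numerous, up to a polynomial factor, than the states which can be distinguished
locally at $Er\approx C\ell$. The argument is related in spirit to the theorem
of Colding and Minicozzi\cite{CM} on harmonic functions of polynomial growth,
where compactness that is uniform over scales also replaces a scaling symmetry.
Section~\ref{comparesec} used only isotony, time translations and positivity of
the energy. We made no attempt to optimize the power $7$ or the constant $C$,
which comes out extremely large.

By Theorem~\ref{counterthm} below, the microscopic phase space condition asks
for more than a small phase space. It requires that the same degrees of freedom
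dominate at all small scales. Proposition~\ref{movingprop} therefore does not
provide operator product expansions with a fixed set of fields, and we do not
know whether these follow from $n(t)<\infty$. We have also not treated the end
point $p=1$ in Corollary~\ref{cardycor}, nor conditions that involve only the
vectors $e^{-\beta H}A\Omega$.

\appendix*

\section{Two noninteracting models}

\renewcommand{\thedefn}{A.\arabic{defn}}
\setcounter{defn}{0}

We show that the bounds of Sec.~\ref{countsec} are optimal, and that their
hypotheses do not imply the microscopic phase space condition. Constants $c$
may change from line to line.

\subsection*{Estimates in Fock space}

The two lemmas of this subsection adapt estimates of Buchholz and
Porrmann;\cite{BP} see also Refs.~\onlinecite{Bos} and \onlinecite{Dyb}. We
include proofs because we need their dependence on the energy.

Let $\hcal$ be the symmetric Fock space over $\kcal$, and let $H$ be the second
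quantization of an injective operator $\omega\geq0$ with spectral projections
$P_\omega(E)$. We write $\varphi(\xi)=a^*(\xi)+a(\xi)$ and
$W(\xi)=e^{i\varphi(\xi)}$. The inequality
$a^*(\xi)a(\xi)\leq\|\omega^{-1/2}\xi\|^2H$ gives
\begin{equation}\label{abound}
 \|a(\xi)P(E)\|\leq\|T_E\xi\|,\qquad T_E:=(E/\omega)^{1/2}P_\omega(E).
\end{equation}

\begin{lemm}\label{focklemma}
Let $\lcal\subset\kcal$ be a closed real subspace with a basis $(e_i)$ that is
orthonormal for the real part of the scalar product. Let $\beta\geq0$, and
suppose that the numbers $\lambda_i=\|T_Ee^{-\beta\omega}e_i\|$ are summable.
Then, for $A\in\{W(\xi)\,|\,\xi\in\lcal\}''$,
\begin{equation*}
 P(E)AP(E)=\sum_\mu\sigma_\mu(A)B_\mu,\qquad
 \|\sigma_\mu\|\,\|B_\mu\|\leq
 e^{2\beta E}\prod_i\frac{(5\lambda_i)^{\mu_i}}{\sqrt{\mu_i!}},
\end{equation*}
where the $\sigma_\mu$ are normal and $\mu$ runs over the multi-indices of
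finite support.
\end{lemm}

\begin{proof}
Put $B_\mu=P(E)\,{:}\prod_i\varphi(e_i)^{\mu_i}{:}\,P(E)$. Annihilators preserve
the range of $P(E)$, and
$a(\xi)=e^{-\beta H}a(e^{-\beta\omega}\xi)e^{\beta H}$ there. So \eqref{abound}
gives $\|B_\mu\|\leq e^{2\beta E}\prod_i(2\lambda_i)^{\mu_i}$. For a finite
real combination $\xi=\sum x_ie_i$, normal ordering yields
\begin{equation}
 P(E)W(\xi)P(E)=\sum_\mu e^{-|x|^2/2}\frac{(ix)^\mu}{\mu!}B_\mu .
\end{equation}
For a finite complex sequence $z$, let $v(z)=\frac12\sum z_ie_i$ and
\begin{equation}
 \sigma^z(A)=e^{-\sum z_i^2/4}\,
 \big\langle e^{a^*(v(\bar z))}\Omega\,\big|\,A\,e^{a^*(v(z))}\Omega\big\rangle .
\end{equation}
This normal functional is entire in $z$, and
$\sigma^z(W(\xi))=\exp(-|x|^2/2+i\sum z_ix_i)$. Since $\|v(z)\|^2\leq|z|^2/2$,
we have $\|\sigma^z\|\leq e^{|z|^2}$. Let $\sigma_\mu$ be its Taylor
coefficients. Cauchy's estimate with radii $\sqrt{\mu_i/2}$ gives
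$\|\sigma_\mu\|\leq(2e)^{|\mu|/2}/\sqrt{\mu!}$, and $2\sqrt{2e}<5$. The series
thus converges in norm to a normal map. It agrees with
$A\mapsto P(E)AP(E)$ on the Weyl operators considered, whose span is weak-$*$
dense.
\end{proof}

For $d\geq3$, let $\omega=|p|$ on $L^2(\rbb^d)$. Let $\lcal^d_r$ be the closure
of the vectors $\xi=\omega^{-1/2}\hat f_0+i\omega^{1/2}\hat f_1$, where
$f_0,f_1$ are real test functions supported in the ball of radius $r$. For
these vectors,
\begin{equation}\label{normsplit}
 \|\xi\|^2=\|\omega^{-1/2}\hat f_0\|^2+\|\omega^{1/2}\hat f_1\|^2 .
\end{equation}

\begin{lemm}\label{onelemma}
The singular values of the real linear operator $\omega^{-1/2}e^{-\omega}$ on
$\lcal^d_1$ are bounded by $c\exp(-2b\,i^{1/d})$, $i\in\nbb$, with some
$b,c>0$.
\end{lemm}

\begin{proof}
Pairing $f_j$ with $\chi x^\kappa$, where $\chi$ is a fixed test function equal
to $1$ on the unit ball, we obtain
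$|\int x^\kappa f_j|\leq c^{|\kappa|+1}\|\xi\|$ from \eqref{normsplit}. Hence
there is a $\theta>0$ such that, for $|p|\leq\theta l$, the function $\hat f_j$
differs from its Taylor polynomial of degree $l-1$ by at most $c2^{-l}\|\xi\|$.
In
$\omega^{-1/2}e^{-\omega}\xi=e^{-\omega}(\omega^{-1}\hat f_0+i\hat f_1)$,
replace $\hat f_j$ by this polynomial for $|p|\leq\theta l$, and by zero
elsewhere. This defines an operator of real rank at most $2l^d$. Since
$(1+\omega^{-1})e^{-\omega}$ is square integrable, the error has norm at most
$c(2^{-l}+e^{-\theta l})$.
\end{proof}

\subsection*{The massless free field}

\begin{thm}\label{freethm}
For the massless free scalar field in $s\geq3$ spatial dimensions, \eqref{sb}
holds with $a=s$ for every $0<p<1$. Moreover, for large $t$ and $\ell$,
\begin{equation*}
 \log n(t)\asymp t^{s/(s+1)},\qquad\log\dim\Phi^{(\ell)}\asymp\ell^{s/(s+1)} .
\end{equation*}
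\end{thm}

Thus the exponent in Corollary~\ref{cardycor} cannot be lowered for $a=s$, and
in this model \eqref{mainintro} has the converse
$n(\ell)\leq\dim\Phi^{(c\ell)}$.

\begin{proof}
By dilation covariance, we may take $r=1$ and $E=t\geq1$. Apply
Lemma~\ref{focklemma} to $\lcal^s_1$, with $\beta=1$ and a basis of singular
vectors from Lemma~\ref{onelemma}. Using $y^l/\sqrt{l!}\leq e^{y^2/2}$ for
$y=5\lambda_i\exp(b\,i^{1/s})$, we find
\begin{equation}
 \|\sigma_\mu\|\,\|B_\mu\|\leq e^{ct-b\,\vartheta(\mu)},\qquad
 \vartheta(\mu):=\sum_i\mu_i\,i^{1/s}.
\end{equation}
Comparison with an integral shows that, for all $y>0$,
\begin{equation}
 \sum_\mu e^{-y\vartheta(\mu)}=\prod_i\big(1-e^{-y\,i^{1/s}}\big)^{-1}
 \leq\exp(cy^{-s}).
\end{equation}
Let $L\geq0$ and $u=c'(t+L)$, with a sufficiently large constant $c'$. Taking
$y=b/2$, we see that the terms with $\vartheta(\mu)>u$ contribute at most
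$e^{-L}$ in norm. Taking $y=u^{-1/(s+1)}$, we see that at most
$\exp(c(t+L)^{s/(s+1)})$ terms remain. Lemma~\ref{ranklemma}(a) now gives
$\log n(t)\leq ct^{s/(s+1)}$.

The same estimate shows that the distances $a_j$ of $\Theta_{E,r}$ from the
maps of rank at most $j$ satisfy $\sum_{j\geq0}a_j^p\leq\exp(c_pt^{s/(s+1)})$.
By Pietsch's inequality
$\|\Theta\|_p\leq2^{2+3/p}(\sum_{j\geq0}a_j^p)^{1/p}$,\cite{Pie,FOP} a bound of
the same form holds for $\|\Theta_{E,r}\|_p^p$. With $P_j=P(j/r)$ for $j\geq1$
and $P_0=0$, write
\begin{equation}
 \Pi_{\beta,r}A=\sum_{j\geq1}
 e^{-\beta H}(P_jAP_j-P_{j-1}AP_{j-1})e^{-\beta H}.
\end{equation}
The $j$th term is $\Theta_{j/r,r}$, followed by a map of norm at most
$2e^{-\beta(j-1)/r}$. Hence
$\|\Pi_{\beta,r}\|_p^p\leq2\sum_j\exp(c_pj^{s/(s+1)}-p\beta(j-1)/r)$, which
proves \eqref{sb} with $a=s$.

For the lower bounds, let $I$ be any subset of $\{0,\ldots,l-1\}^s$, and
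consider the Wick monomial
$\phi_I={:}\prod_{\kappa\in I}\partial^\kappa\phi{:}(0)$ in spatial derivatives
of the field. It belongs to $\PhiFH$; cf.\ the Appendix of
Ref.~\onlinecite{Bos}. The $\phi_I$ are linearly independent, since they create
from the vacuum distinct symmetrized monomials in the momenta. By
\eqref{abound}, $|\phi_I|_E\leq c_IE^\Delta$ with
\begin{equation}
 \Delta=\sum_{\kappa\in I}\Big(|\kappa|+\frac{s-1}2\Big)\leq s\,l^{s+1}.
\end{equation}
A dyadic decomposition of the energy shows that $\phi_I\in\Phi^{(\ell)}$ for
$\ell>\Delta$. So $\dim\Phi^{(\ell)}\geq2^{l^s}$ for $\ell>sl^{s+1}$. The two
remaining bounds follow from Theorem~\ref{mainthm}.
\end{proof}

\subsection*{A net without a fixed expansion}

\begin{thm}\label{counterthm}
For every $s\geq1$, there is a net generated by Wightman fields from $\PhiFH$
such that
\begin{equation*}
 \sup_{r>0}\|\Theta_{t/r,r}\|_p<\infty\quad\text{for all }t>0,\ 0<p<1,
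 \qquad\text{but}\qquad N_\gamma=\infty\quad\text{for }\gamma>\frac{s+1}2 .
\end{equation*}
In particular, all $n(t)$ are finite and the entropy condition holds, while the
microscopic phase space condition fails.
\end{thm}

The model consists of independent generalized free fields $\phi_K$,
$K\in\nbb$. The field $\phi_K$ scales with a dimension of order $K$, except in
one very long range of masses, where its dimension is $(s+1)/2$. These ranges
do not overlap. At any one scale, only few fields are therefore important,
although each of them is important at some scale. As in a model of
Lutz,\cite{Lut} we represent the mass by additional momentum coordinates. The
proof has four steps.

\paragraph*{Step 1: The fields.}
Let $d=s+2$, and write $p=(\pv,\kv)\in\rbb^s\times\rbb^2$, $m=|\kv|$ and
$\omega=|p|$. For a real test function $f$ on $\rbb^{s+1}$, put
\begin{equation}
 jf(p)=\omega^{-1/2}\int f(x)\,e^{i\omega x^0-i\pv\xv}\,d^{s+1}x .
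\end{equation}
If $f$ is supported in $\ocal_r$, then $jf\in\lcal^d_r$. This follows by
splitting $e^{i\omega x^0}$ into cosine and sine, and using the finite
propagation speed of the wave equation on $\rbb^d$.

Let $M_1=1$ and $M_{K+1}>2M_K$; the sequence will be fixed in Step~4. Define
the increasing functions
\begin{equation}
 u_K(m)=\begin{cases}
 (m/M_K)^K, & m\leq M_K,\\
 1, & M_K\leq m\leq M_{K+1},\\
 (m/M_{K+1})^K, & m\geq M_{K+1}.
 \end{cases}
\end{equation}
Let $\kcal=\bigoplus_K\kcal_K$, where each $\kcal_K$ consists of the functions
in $L^2(\rbb^d)$ that depend only on $\pv$ and $m$. We set
$\phi_K(f)=\varphi(u_K\,jf)$, with $u_K\,jf$ regarded as a vector of $\kcal_K$.
This is a generalized free field whose K\"all\'en--Lehmann measure is
proportional to $u_K(m)^2dm^2$.

Let $\afk(\ocal)$ be generated by the operators $e^{i\phi_K(f)}$ with $f$
supported in $\ocal$. This net has the properties listed in
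Sec.~\ref{entropysec}. It should not be confused with the larger net in which
each mass component is smeared independently. Since $u_K$ grows polynomially,
\eqref{abound} gives an $H$-bound for $\phi_K(0)$. For large $\ell$, this form
is the limit in $\lnorm{\cdot}{\ell}$ of $\phi_K(f_r)$, with $f_r$ as in
Lemma~\ref{approxlemma}, and $\phi_K(f_r)$ is the limit of difference quotients
of local Weyl operators. Hence $\phi_K(0)\in\PhiFH$.

\paragraph*{Step 2: An uncertainty relation.}
We claim that for every $M>0$,
\begin{equation}\label{uncert}
 \|\xi\|\leq c_M\|1_{\{m>M\}}\xi\|\qquad(\xi\in\lcal^d_1).
\end{equation}
If $G$ is the Fourier transform of an $L^2$ function supported in a fixed disc
in $\rbb^2$, then
$\|G\|_\infty\leq c\|G\|_2\leq c'\|1_{\{m>M\}}G\|_2$. For the second inequality,
note that the product of the projections onto the disc and onto $\{m\leq M\}$
is compact. By analyticity it preserves the norm of no nonzero vector, so its
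norm is less than $1$.

Fix $\pv$, and apply this to $G=v\,\hat f_j(\pv,\cdot\,)$. Here $v$ is the
Fourier transform of a test function of compact support, with $|v|\geq1$ for
$m\leq M$. We obtain
\begin{equation}
 \sup_{|\kv'|\leq M}|\hat f_j(\pv,\kv')|^2\leq
 c\int_{|\kv|>M}\frac{|\hat f_j(\pv,\kv)|^2}{1+|\kv|}\,d^2k .
\end{equation}
Furthermore, for $|\kv|>M$ and uniformly in $\pv$,
\begin{equation}
 \int_{|\kv'|\leq M}\omega(\pv,\kv')^{\pm1}d^2k'
 \leq c\,(1+|\kv|)\,\omega(\pv,\kv)^{\pm1}.
\end{equation}
This is clear for the upper sign. For the lower sign, the integral is at most
$c/(1+|\pv|)$, while $\omega\leq(1+|\pv|)(1+|\kv|)$. Combining the two
estimates and integrating over $\pv$, we bound each term in \eqref{normsplit}
by a multiple of its part with $m>M$. Since $1_{\{m>M\}}$ is real and even,
\eqref{normsplit} remains valid with this factor inserted. This proves
\eqref{uncert}.

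\paragraph*{Step 3: Uniform nuclearity.}
Fix $t$, and let $E=t/r$. Denote by $\lcal_{K,r}\subset\kcal_K$ the closure of
the vectors $u_K\,jf$ with $f$ supported in $\ocal_r$. Rescaling
\eqref{uncert} with $M=2t$, we find
$\|jf\|\leq c_t\|u_K\,jf\|/u_K(2E)$. So $u_K^{-1}$ maps $\lcal_{K,r}$ into
$\lcal^d_r$ with norm at most $c_t/u_K(2E)$. On $\lcal_{K,r}$, we have
\begin{equation}
 T_E=\big(u_KP_\omega(E)\big)\,T_E\,u_K^{-1},\qquad
 \|u_KP_\omega(E)\|\leq u_K(E).
\end{equation}
By Lemma~\ref{onelemma}, rescaled to the radius $r$, the singular values of
$T_E$ on $\lcal_{K,r}$ therefore satisfy
\begin{equation}
 \lambda_{K,i}\leq c_t\,\frac{u_K(E)}{u_K(2E)}\,\exp(-2b\,i^{1/d}).
\end{equation}
The quotient is at most $1$. It equals $2^{-K}$ unless $[E,2E]$ meets
$[M_K,M_{K+1}]$, which happens for at most two values of $K$. Thus
$\sum_{K,i}\lambda_{K,i}^p$ is bounded independently of $r$.
Lemma~\ref{focklemma}, with $\lcal=\bigoplus_K\lcal_{K,r}$ and $\beta=0$, gives
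\begin{equation}
 \|\Theta_{E,r}\|_p^p\leq\prod_{K,i}\sum_{l\geq0}
 \frac{(5\lambda_{K,i})^{pl}}{(l!)^{p/2}}
 \leq\prod_{K,i}\big(1+c_{t,p}\lambda_{K,i}^p\big).
\end{equation}
This is bounded uniformly in $r$. Lemma~\ref{ranklemma}(b) then shows that
$n(t)<\infty$.

\paragraph*{Step 4: No fixed expansion exists.}
Let $r_K=1/M_{K+1}$, and let $\xi_K\in\lcal_{K,r_K}$ be the unit vector in the
direction of $u_K\,jf_{r_K}$. We have $u_K(m)\leq(1+r_Km)^K$. Also,
$u_K(m)=(m/M_K)^K$ for $m\leq1$, and $|jf_r|\geq\frac12\omega^{-1/2}$ for
$\omega\leq1$ and small $r$. If $r_K$ is small, it follows that
\begin{equation}
 \|u_K\,jf_{r_K}\|\leq c_K\,r_K^{-(s+1)/2},\qquad
 \|P_\omega(1)\,u_K\,jf_{r_K}\|\geq c_K'\,M_K^{-K},
\end{equation}
where $c_K,c'_K>0$ do not depend on the sequence of masses. Given $M_K$, we can
therefore choose $M_{K+1}$ so large that
\begin{equation}\label{large}
 \|P_\omega(1)\xi_K\|\geq r_K^{(s+1)/2+1/K}.
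\end{equation}

Assume now that \eqref{mpsc} holds for some $\gamma>(s+1)/2$, with forms
$\psi_1,\ldots,\psi_N$. Let $Q$ project onto the single-particle vectors of
energy at most $1$. Since $W(\xi_K)\in\afk(r_K)_1$, the vectors
\begin{equation}
 QW(\xi_K)\Omega=ie^{-1/2}P_\omega(1)\xi_K\in\kcal_K
\end{equation}
lie within $o(r_K^\gamma)$ of the span of the $Q\psi_j\Omega$. Normalizing them
and using \eqref{large}, we obtain an orthonormal sequence whose distance from
a fixed finite-dimensional subspace tends to zero. This is impossible, and
Theorem~\ref{counterthm} is proved. \qed

\end{document}
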